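# Global existence and scattering for the undamped hyperbolic Ericksen–Leslie system in three dimensions with non-localized data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the three-dimensional hyperbolic Ericksen–Leslie system without director damping has a unique global solution for all data that are small in the unweighted space $H^s$, for any real $s>5/2$. The director scatters to a free wave. The system includes the Navier–Stokes equations coupled with a wave map into $\mathbb S^2$. Earlier global results require either damping or smallness in weighted norms of high order.

## 1. Introduction

### 1.1. The model

The hyperbolic Ericksen–Leslie system for a velocity $u$ and a unit director $d$, in the conventions of [2], is
$$
\begin{aligned}
&D_tu+\nabla\pi=\operatorname{div}\sigma-\operatorname{div}(\nabla d\odot\nabla d),\qquad \operatorname{div}u=0,\\
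&\rho_1D_t^2d=\Delta d+\big(|\nabla d|^2-\rho_1|D_td|^2-\lambda_2\,d\cdot Ad\big)d+\lambda_1\mathring d+\lambda_2Ad .
\end{aligned}\tag{1.1}
$$
Here $\rho_1>0$, $D_t=\partial_t+u\cdot\nabla$, $A=\frac12(\nabla u+\nabla u^\top)$, $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$, and $\mathring d_i=D_td_i+\frac12(\partial_iu_k-\partial_ku_i)d_k$. Also $(\operatorname{div}\sigma)_i=\partial_j\sigma_{ji}$, where
$$
\sigma_{ji}=\mu_1(d\cdot Ad)d_id_j+\mu_2d_j\mathring d_i+\mu_3d_i\mathring d_j+\mu_4A_{ij}+\mu_5d_j(Ad)_i+\mu_6d_i(Ad)_j .
$$
The coefficients satisfy $\lambda_1=\mu_2-\mu_3$ and $\lambda_2=\mu_5-\mu_6=-(\mu_2+\mu_3)$. The data are
$$
(u,d,D_td)|_{t=0}=(u_0,d_0,d_1),\qquad \operatorname{div}u_0=0,\quad |d_0|=1,\quad d_0\cdot d_1=0. \tag{1.2}
$$
We study the undamped case
$$
\lambda_1=\lambda_2=0,\qquad \mu_4>0,\qquad \mu_4+\mu_5>0,\qquad \mu_1+2(\mu_4+\mu_5)>0. \tag{H}
$$
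When only $\mu_4$ is nonzero, (1.1) is the Navier–Stokes–wave map system.

### 1.2. Previous results

**Unweighted data.** Let $E^{in}$ be the $H^s$ energy of $(u_0,d_1,\nabla d_0)$ on $\mathbb R^n$. For integers $s>n/2+2$, Jiang and Luo [1] obtained a lifespan of order $\log(1/E^{in})$ for small data. They obtained global existence when $\lambda_1<0$ and $\mu_4$ is large. In [2] they lowered the regularity to integers $s>n/2+1$ and proved global existence for small $E^{in}$ when
$$
\mu_1\ge0,\qquad\mu_4>0,\qquad\lambda_1<0,\qquad\mu_5+\mu_6+\lambda_2^2/\lambda_1\ge0. \tag{1.3}
$$
For $\lambda_1=0$, both papers give only local solutions.

**Weighted data.** Cai and Wang [3] proved small data global existence for the Navier–Stokes–wave map system on $\mathbb R^3$ by the vector field method. Huang, Jiang, Luo and Zhao [4] extended this to all coefficients satisfying (H). They assume smallness in $H^{60}$, together with smallness after applying up to six vector fields, including scaling and rotations. For a simplified model on $\mathbb R^2$ with localized data, Huang, Jiang and Zhao [5] proved almost global existence, and Wang [6] proved global existence.

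A basic obstacle to removing the weights on $\mathbb R^3$ is the failure of the $L^2_tL^\infty_x$ Strichartz estimate [8]. For comparison, the recent global theorem of Gao, Li and Yin [7] for cubic quasilinear wave systems on $\mathbb R^3$ uses a weight $\langle x\rangle^\mu$ with $\mu>0$.

### 1.3. The new result

**Theorem 1.** *Assume* (H), *and let $s>r>5/2$ be real. There are $\varepsilon_*,C>0$, depending only on $s,r$ and the coefficients, with the following property. If the data (1.2) satisfy*
$$
\varepsilon_0:=\|(u_0,d_1,\nabla d_0)\|_{H^s(\mathbb R^3)}\le\varepsilon_*,
$$
*then (1.1) has a unique global solution with*
$$
(u,D_td,\nabla d)\in C([0,\infty);H^s),\qquad \nabla u\in L^2_{\rm loc}([0,\infty);H^s).
$$
*Moreover:*

**(a)** *For all $t\ge0$,*
$$
\|(u,D_td,\nabla d)(t)\|_{H^r}+\|\nabla u\|_{L^2(0,\infty;H^r)}\le C\varepsilon_0,
$$
$$
\|(u,D_td,\nabla d)(t)\|_{H^s}\le C\varepsilon_0(2+t)^{C\varepsilon_0^2}.
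$$

**(b)** *If $2\le b<\infty$ and $1/a+1/b=1/2$, then $\|(D_td,\nabla d)\|_{L^a(0,\infty;L^b)}\le C\sqrt b\,\varepsilon_0$.*

**(c)** *There are $d_\infty\in\mathbb S^2$ and a finite energy solution $\phi_+$ of $\rho_1\partial_t^2\phi_+=\Delta\phi_+$, with values in $d_\infty^\perp$, such that*
$$
\|u(t)\|_{L^2}+\|d(t)-d_\infty\|_{L^\infty}+\|\nabla_{t,x}(d-\phi_+)(t)\|_{L^2}\to0\qquad(t\to\infty).
$$

**(d)** *If $(u_0,d_1,\nabla d_0)\in H^{s_1}$ for some $s_1>s$, this regularity persists for all time. No smallness in $H^{s_1}$ is needed.*

Thus, in three dimensions, the logarithmic lifespan in Part (II) of the main theorem of [1] becomes infinite for small $E^{in}$. Compared with [3, 4], Theorem 1 removes all weights and vector fields and requires only $s>5/2$, on the full coefficient range of [4]. The smallness condition is translation invariant, and no low-frequency assumption beyond finite energy is made. For example, the data may consist of infinitely many widely separated bumps with square-summable amplitudes.

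We do not claim a time-independent bound at the top regularity $H^s$, and we do not treat dimension two.

**Remark.** Together with [2], Theorem 1 shows that smallness of $E^{in}$ alone gives global existence on $\mathbb R^3$, for integers $s\ge3$, under either (1.3) or (H).

The case $\lambda_1=0\neq\lambda_2$ has to be treated differently, because the equilibrium is linearly unstable when $\mu_*=\frac12(\mu_4+\mu_5-\mu_2)>0$. Indeed, linearizing with $u=U(t,x_3)e_1$ and $d=e_3+\phi(t,x_3)e_1$ gives
$$
U_t=\mu_*\partial_3^2U-\tfrac{\lambda_2}2\partial_3\phi_t,\qquad \rho_1\phi_{tt}=\partial_3^2\phi+\tfrac{\lambda_2}2\partial_3U .
$$
Modes $e^{\tau t+i\xi x_3}$ satisfy $\rho_1\tau^3+\rho_1\mu_*\xi^2\tau^2+(1-\lambda_2^2/4)\xi^2\tau+\mu_*\xi^4=0$. By the Routh–Hurwitz criterion there is a root with positive real part for every $\xi\ne0$.

### 1.4. Method

The proof has three main steps.

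1. A paraproduct gauge, in the spirit of Tao's renormalization of wave maps [9], turns the director equation into a first-order system with a potential.

2. The Strichartz constant grows like $\sqrt b$ near the forbidden endpoint, so quadratic expressions in the wave have $L^{q'}_tL^q_x$ norm $O(q\varepsilon^2)$. Yudovich's argument [10] tolerates exactly this growth. We apply it in space-time to truncated Sobolev norms like those of the $I$-method [11]. The result is a global energy estimate with a small loss of derivatives, as in the transport estimates of Bahouri and Chemin [12].

3. The heat flow of a general $L^2$ velocity decays too slowly to be a perturbation in the usual Strichartz spaces. We control it by a smoothing estimate in the sense of Kato [13], whose constant is a power of the viscous dissipation on the time interval. Bounding a potential through its supremum in time is an idea found in Ruiz and Vega [14].

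We also use the cancellation between the pressure and the elastic stress that Wang [6] exploited in two dimensions. Here it appears as the momentum identity (4.4).

## 2. Preliminaries

### 2.1. Notation

Increasing $r$ if necessary, assume $r>s-1$. Fix
$$
\kappa=\min\{1/4,\ (r-5/2)/3\}.
$$
Implicit constants depend only on $s,r$ and the coefficients. In particular, **they do not depend on the variable exponents $b$ and $q$**. We always write
$$
1/a+1/b=1/2,\qquad 1/p+1/q=1,
$$
so that $b=2q$ corresponds to $a=2p$. The spatial $L^q$ norm is $\|\cdot\|_q$. Unless another interval is indicated, $L^pL^q=L^p([0,T];L^q(\mathbb R^3))$.

Let $S_j$, $j\in\mathbb Z$, be the usual smooth Fourier cutoffs, with symbol equal to $1$ on $|\xi|\le2^j$ and supported in $|\xi|\le2^{j+1}$. Put $\Delta_j=S_j-S_{j-1}$. The inhomogeneous blocks are $P_0=S_0$ and $P_k=\Delta_k$ for $k\ge1$.

We use Bernstein's inequalities and the following standard estimates [15]:
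$$
\|hf\|_{H^\tau}\lesssim(\|h\|_\infty+\|\nabla h\|_{H^{s-1}})\|f\|_{H^\tau}\qquad(0\le\tau\le s), \tag{2.1}
$$
$$
\|\nabla(hf)\|_{H^\tau}\lesssim\|h\|_\infty\|\nabla f\|_{H^\tau}+\|f\|_\infty\|\nabla h\|_{H^\tau},\qquad
\|\nabla\Phi(f)\|_{H^\tau}\lesssim\|\nabla f\|_{H^\tau}, \tag{2.2}
$$
$$
\sum_j2^{j/2}\|\Delta_j(hf)\|_2\lesssim\|h\|_{\dot H^1}\|f\|_{\dot H^1}. \tag{2.3}
$$
In (2.2), $\tau\ge0$ and the smooth function $\Phi$ are fixed, and the second estimate assumes $\|f\|_\infty\le1$. Elements of $\dot H^1$ are taken in $L^6$.

### 2.2. Reformulation

Replacing $(u,d)$ by $(\sqrt{\rho_1}\,u,d)(\rho_1t,\sqrt{\rho_1}\,x)$, we may assume $\rho_1=1$. Since $\nabla d_0\in L^2$, there is $d_\infty\in\mathbb S^2$ with $d_0-d_\infty\in L^6$, and $\|d_0-d_\infty\|_\infty\lesssim\varepsilon_0$. After a rotation, $d_\infty=e_3$. Introduce the stereographic coordinate $z\in\mathbb C$ and set
$$
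d=\frac{(2\operatorname{Re}z,\,2\operatorname{Im}z,\,1-|z|^2)}{1+|z|^2},\qquad
Y=(Y^0,\vec Y)=(D_tz,\nabla z),
$$
$$
g=\frac{2\bar z}{1+|z|^2},\qquad\varrho=\frac4{(1+|z|^2)^2}.
$$
When $\|\nabla z\|_{H^r}$ is small, (2.1) and (2.2) show that $Y$ and $(D_td,\nabla d)$ have comparable $H^\tau$ norms for $0\le\tau\le s$. They are also comparable pointwise. With the complex bilinear dot product, the director equation becomes
$$
D_tY^0-\operatorname{div}\vec Y=g\big((Y^0)^2-\vec Y\cdot\vec Y\big),\qquad D_tY^i-\partial_iY^0=-\partial_iu\cdot\vec Y. \tag{2.4}
$$

Let $\mathbb P$ be the Leray projection. On divergence-free fields, let $\mathcal Lu$ be $\mathbb P\operatorname{div}\sigma$ with $d$ frozen at $e_3$. On gradients, let $\mathcal L=\Delta$. The symbol $-\ell(\xi)$ of $\mathcal L$ is a real symmetric matrix, homogeneous of degree two and smooth for $\xi\ne0$. For orthonormal $\xi,\eta$, put $y=\xi_3^2+\eta_3^2\in[0,1]$. Then
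$$
\ell(\xi)\eta\cdot\eta=\tfrac12\mu_4+\tfrac12\mu_5y+\mu_1\xi_3^2\eta_3^2\ \ge\ \tfrac12\mu_4+\tfrac12\mu_5y+\tfrac14\min(\mu_1,0)y^2 .
$$
The right side is concave in $y$, and by (H) it is positive at $y=0$ and $y=1$. Hence $c|\xi|^2\le\ell(\xi)\le C|\xi|^2$. The velocity equation is
$$
(\partial_t-\mathcal L)u=\mathbb P\operatorname{div}(\Xi-u\otimes u-\Sigma), \tag{2.5}
$$
where
$$
\Xi=M(z)\nabla u,\qquad \Sigma_{ij}=\partial_id\cdot\partial_jd=\varrho\operatorname{Re}(Y^i\overline{Y^j}),
$$
and $M$ is a smooth tensor with $M(0)=0$.

### 2.3. Local theory

**Lemma 2.** *There is $\eta_0>0$, depending only on the coefficients, with the following property. Let $\tau>5/2$, $(u,Y)(0)\in H^\tau$, $z(0)\in L^6$ and $\|z(0)\|_\infty<\eta_0$. Then (2.4)–(2.5) has a unique local solution with $(u,Y)\in C_tH^\tau$, $z\in C_tL^6$ and $\nabla u\in L^2_tH^\tau$. It continues as long as $\|z\|_\infty\le\eta_0/2$ and $\|(u,Y)\|_{W^{1,\infty}}$ stays bounded.*

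*Proof.* This is the classical energy method; compare [2]. Apply $\langle D\rangle^\tau$ to (2.4)–(2.5) and use the Kato–Ponce inequality in the form [16]
$$
\|[\langle D\rangle^\tau,h]f\|_2\lesssim\|\nabla h\|_\infty\|f\|_{H^{\tau-1}}+\|\nabla h\|_{H^{\tau-1}}\|f\|_\infty .
$$
The principal part of (2.4) is symmetric. The principal contribution of $\Xi$ is at most $C\eta_0\|\nabla u\|_{H^\tau}^2$, with $C$ independent of $\tau$, and is absorbed by the dissipation. Every other term contains at most one factor $\|\nabla u\|_{H^\tau}$. Young's inequality gives
$$
\frac d{dt}\|(u,Y)\|_{H^\tau}^2+c\|\nabla u\|_{H^\tau}^2\le C_\tau\big(1+\|(u,Y)\|_{W^{1,\infty}}\big)^2\|(u,Y)\|_{H^\tau}^2 .
$$
The same inequality holds for the Friedrichs approximations, obtained by applying a sharp Fourier cutoff to the data and to the equations for $(u,z,Y^0)$. Compactness gives a local solution. The $L^2$ energy estimate for the difference of two triples $(u,Y,z)$ involves only their $W^{1,\infty}$ norms and gives uniqueness. Continuity in $H^\tau$ follows from linear parabolic theory for $u$ and linear symmetric hyperbolic theory for $Y$. The displayed inequality gives the continuation criterion. ∎

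### 2.4. Space-time norms

Define
$$
\|f\|_{\mathcal S}=\sup_{6\le b<\infty}\ \sup_{j\in\mathbb Z}\ b^{-1/2}\max\{2^{-2j/3},2^{(2\kappa+3/b)j}\}\,\|\Delta_jf\|_{L^aL^b},
$$
$$
\|f\|_{\mathcal Q}=\sup_{3\le q<\infty}\ \sup_{k\ge0}\ q^{-1}2^{\kappa k}\|P_kf\|_{L^pL^q}.
$$
At a fixed time, put $[f]_q=\sum_{k\ge0}2^{\kappa k/2}\|P_kf\|_q$, so that $\|f\|_q\le[f]_q$. Summing geometric series gives
$$
\|[f]_b\|_{L^a_t}\lesssim\sqrt b\,\|f\|_{\mathcal S}\quad(6\le b<\infty),\qquad
\|[f]_q\|_{L^p_t}\lesssim q\|f\|_{\mathcal Q}\quad(3\le q<\infty). \tag{2.6}
$$
Bernstein's inequality and Hölder's inequality in time, with $q=b/2=12/\kappa+\log(2+T)$, give
$$
\int_0^T[f]_\infty^2\,dt\lesssim\log(2+T)\|f\|_{\mathcal S}^2,\qquad
\int_0^T[f]_\infty\,dt\lesssim\log(2+T)\|f\|_{\mathcal Q}. \tag{2.7}
$$

**Lemma 3.** *We have*
$$
\|hf\|_{\mathcal S}\lesssim\|h\|_{L^\infty(L^3\cap W^{1,\infty})}\|f\|_{\mathcal S},\qquad
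\|hf\|_{\mathcal Q}\lesssim\|h\|_{L^\infty W^{1,\infty}}\|f\|_{\mathcal Q},\qquad
\|hf\|_{\mathcal Q}\lesssim\|h\|_{\mathcal S}\|f\|_{\mathcal S}.
$$

*Proof.* For $j\ge1$,
$$
\Delta_j(hf)=\Delta_j\big(h\,(f-S_{j-3}f)+(h-S_{j-3}h)\,S_{j-3}f\big).
$$
For these blocks, the first two estimates follow from $\|h-S_{j-3}h\|_\infty\lesssim2^{-j}\|\nabla h\|_\infty$ and $2\kappa+3/b\le1$. The third follows from Hölder's inequality with $b=2q$.

For $j\le0$ in the first estimate, use $\|\Delta_j(hf)\|_b\lesssim2^j\|h\|_3\|f\|_b$ and (2.6). For the block $P_0$ in the other two, use Hölder's inequality and (2.6). ∎

### 2.5. The bootstrap

We may assume $\varepsilon_0>0$. For the $H^s$ solution of Lemma 2 on $[0,T]$, let
$$
\mathcal N(T)=\|(u,Y)\|_{L^\infty H^r}+\|\nabla u\|_{L^2H^r}+\|Y\|_{\mathcal S}.
$$
In Sections 3–6 we assume
$$
\mathcal N(T)\le\varepsilon:=K\varepsilon_0,\qquad K\ge1,\qquad K\varepsilon\le1, \tag{B}
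$$
with $\varepsilon$ sufficiently small. Note that $\varepsilon^2\le\varepsilon_0$. We shall prove that $\mathcal N(T)\lesssim\varepsilon_0$, with a constant independent of $K$ and $T$.

By (B), Sobolev embedding and Bernstein's inequality,
$$
\|z\|_{L^\infty(L^6\cap W^{1,\infty})}+\|u\|_{L^\infty(L^3\cap W^{1,\infty})}+\|z\|_{L^3W^{1,\infty}}\lesssim\varepsilon. \tag{2.8}
$$
For the last term we used
$$
\|\Delta_jz\|_{L^3L^\infty}\lesssim2^{-j/2}\|\Delta_j\vec Y\|_{L^3L^6}\lesssim\varepsilon\min\{2^{j/6},2^{-(1+2\kappa)j}\}.
$$

## 3. The gauge transformation

Set
$$
\theta=\sum_{j\in\mathbb Z}S_{j-3}g\,\Delta_jz,\qquad
\Psi=e^{-\theta}Y,\qquad
B=(B^0,\vec B)=(gD_tz-D_t\theta,\ g\nabla z-\nabla\theta).
$$
The summands of $\theta$ have Fourier support in dyadic annuli. Hence
$$
\|\theta\|_\infty+\|\nabla\theta\|_{H^r}\lesssim\|g\|_\infty\|\nabla z\|_{H^r}\lesssim\varepsilon\|z\|_\infty. \tag{3.1}
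$$
By Bernstein's inequality,
$$
\|\theta\|_3\lesssim\sum_{l\le j}2^{(l-j)/2}\|\Delta_l\nabla g\|_2\|\Delta_j\nabla z\|_2\lesssim\|g\|_{\dot H^1}\|z\|_{\dot H^1}\lesssim\varepsilon^2 .
$$
Since $z,g\in C^1_t\dot H^1$, this bilinear bound also justifies differentiating $\theta$ in time term by term.

Thus $e^{\pm\theta}-1$ is bounded in $L^\infty(L^3\cap W^{1,\infty})$. Lemma 3 and (2.1) give
$$
\|\Psi\|_{\mathcal S}\simeq\|Y\|_{\mathcal S},\qquad\|\Psi(t)\|_{H^\tau}\simeq\|Y(t)\|_{H^\tau}\quad(0\le\tau\le s). \tag{3.2}
$$

From (2.4), $\operatorname{curl}\vec Y=0$, and the proportionality of $Y$ and $\Psi$, we obtain
$$
\begin{aligned}
D_t\Psi^0-\operatorname{div}\vec\Psi&=B^0\Psi^0-\vec B\cdot\vec\Psi,\\
D_t\Psi^i-\partial_i\Psi^0&=B^0\Psi^i-B^i\Psi^0-\partial_iu\cdot\vec\Psi,\\
\operatorname{curl}\vec\Psi&=\vec B\times\vec\Psi .
\end{aligned}
$$
Define $\mathcal D\Psi=(\operatorname{div}\vec\Psi,\ \nabla\Psi^0+i\operatorname{curl}\vec\Psi)$. Then
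$$
(\partial_t+u\cdot\nabla-\mathcal D)\Psi=V\Psi, \tag{3.3}
$$
where the matrix $V$ is a constant-coefficient linear function of $(\nabla u,B)$.

The operator $\mathcal D$ is skew-adjoint on $L^2(\mathbb R^3;\mathbb C^4)$, and $\mathcal D^2=\Delta$. Therefore
$$
e^{t\mathcal D}=e^{it|D|}\pi_++e^{-it|D|}\pi_-,
$$
where $\pi_\pm$ are orthogonal projections given by Fourier multipliers.

**Lemma 4.** $\ \|B\|_{\mathcal Q}+\|\nabla B\|_{L^2H^{s-1}}\lesssim\varepsilon^2$.

*Proof.* Let $\partial$ be one of $\partial_t,\partial_1,\partial_2,\partial_3$. We have $\partial_tz=Y^0-u\cdot\vec Y$. Also $\partial g=2\partial\bar z+h_1(z)\partial z+h_2(z)\partial\bar z$, with smooth $h_1,h_2=O(|z|^2)$. By (2.8) and Lemma 3,
$$
\|(\partial z,\partial g)\|_{\mathcal S}\lesssim\varepsilon .
$$
Rearranging the dyadic sums gives
$$
B_\partial:=g\,\partial z-\partial\theta=\sum_{l\in\mathbb Z}\mathcal B_l,\qquad
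\mathcal B_l=\Delta_lg\,S_{l+2}\partial z-\Delta_lz\,S_{l-3}\partial g .
$$
The Fourier support of $\mathcal B_l$ lies in $|\xi|\le2^{l+4}$. For $6\le b<\infty$,
$$
2^l\|\Delta_l(z,g)\|_{L^aL^b}+\|S_l(\partial z,\partial g)\|_{L^aL^b}\lesssim\sqrt b\,\varepsilon\min\{1,2^{2l/3}\}. \tag{3.4}
$$
Taking $b=2q$ gives $\|\mathcal B_l\|_{L^pL^q}\lesssim q\varepsilon^2\min\{2^{-l},2^{l/3}\}$. Hence $\|B_\partial\|_{\mathcal Q}\lesssim\varepsilon^2$.

Next fix $b\ge6$ so large that $r_1:=r(1-3/b)>s-1$. Interpolation between $L^\infty L^2$ and $L^3L^6$ gives
$$
2^l\|\Delta_l(z,g)\|_{L^bL^a}\lesssim\varepsilon\min\{1,2^{-r_1l}\}.
$$
With (3.4), this yields $2^l\|\mathcal B_l\|_{L^2L^2}\lesssim\varepsilon^2\min\{2^{2l/3},2^{-r_1l}\}$. Summing in $l$, we get $\|\nabla B_\partial\|_{L^2H^{s-1}}\lesssim\varepsilon^2$.

Finally, $B^i=B_{\partial_i}$ and $B^0=B_{\partial_t}+u\cdot\vec B$. The product $u\cdot\vec B$ satisfies both bounds by Lemma 3, (2.2), (B), and $\|\vec B\|_\infty\lesssim\varepsilon^2$. ∎

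## 4. Two decompositions of the velocity

Write $\mathcal GF(t)=\int_0^te^{(t-t')\mathcal L}\mathbb PF(t')\,dt'$. Let $\mathfrak m(\xi)$ be homogeneous of degree $\alpha$ and smooth away from $0$. Integration by parts in the frequency-localized kernel gives
$$
\|\Delta_j\mathfrak m(D)e^{t\mathcal L}f\|_q\lesssim2^{\alpha j}e^{-c4^jt}\|\Delta_jf\|_q,\qquad
\|\Delta_j\mathfrak m(D)\mathcal GF\|_{L^pL^q}\lesssim2^{(\alpha-2)j}\|\Delta_jF\|_{L^pL^q}, \tag{4.1}
$$
uniformly for $1\le q\le\infty$.

We also use maximal regularity: $\nabla\mathcal G\operatorname{div}$ and $\mathcal G\mathcal L$ are bounded on $L^{p_1}L^{q_1}$ for fixed $1<p_1,q_1<\infty$, uniformly in $T$. This follows from the mixed-norm multiplier theorem [17], applied to $(i\tau+\ell(\xi))^{-1}\mathfrak m(\xi)$ with $\alpha=2$.

**Lemma 5.** *There are decompositions $u=v+w_1+w_2+w_3$ and $u=u^\flat+u^\sharp$ with the following properties. The field $v=e^{t\mathcal L}v_0$ is real and divergence-free, $\|v_0\|_2\lesssim\varepsilon$, and*
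$$
\|w_1\|_{L^1L^\infty}+\|(w_2,w_3)\|_{L^{6/5}L^6}\lesssim\varepsilon^2,\qquad
\int_0^T[\nabla u^\flat]_\infty\,dt\lesssim\varepsilon,\qquad
\|\nabla u^\sharp\|_{\mathcal Q}\lesssim\varepsilon^2 .
$$

*Proof.* **Step 1: the viscous error.** Let $Z=\langle D\rangle^{-1/2-\kappa}L^6$. This space is an algebra, $W^{1,6}\subset Z\subset L^\infty$, and functions in $W^{1,\infty}$ are multipliers on it. By (B),
$$
\|u\|_{L^2Z\cap L^\infty Z}+\|Y\|_{L^3Z\cap L^\infty Z}\lesssim\varepsilon .
$$
By (4.1), $\|\Delta_j\nabla e^{t\mathcal L}u_0\|_{L^{3/2}L^6}\lesssim2^{2j/3}\|\Delta_ju_0\|_2$. Hence $\|\nabla e^{t\mathcal L}u_0\|_{L^{3/2}Z}\lesssim\varepsilon$. Maximal regularity in (2.5) now gives
$$
\|\nabla u\|_{L^{3/2}Z}\lesssim\varepsilon+\varepsilon^2+\varepsilon\|\nabla u\|_{L^{3/2}Z}.
$$
The left side is finite because $T<\infty$, so it is $O(\varepsilon)$. Using the $L^3W^{1,\infty}$ bound in (2.8), we conclude that
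$$
\|\Xi\|_{L^1Z}+\|\Xi\|_{L^{6/5}L^2}+\|u\otimes u\|_{L^1Z}\lesssim\varepsilon^2 . \tag{4.2}
$$

**Step 2: the wave momentum.** Put
$$
m_i=D_td\cdot\partial_id=\varrho\operatorname{Re}(Y^0\overline{Y^i}),\qquad n_i=m\cdot\partial_iu .
$$
Interpolation gives $\|Y\|_{L^4(L^4\cap Z)}\lesssim\varepsilon$, so $\|m\|_{L^2(L^2\cap Z)}\lesssim\varepsilon^2$. Also $u$ is $O(\varepsilon)$ in $L^3L^\infty$, and $\nabla u$ is $O(\varepsilon)$ in $L^2(L^2\cap L^\infty)$. With Lemma 3, these bounds give
$$
\|(m,\Sigma)\|_{\mathcal Q}+\|u\otimes m\|_{L^1Z\cap L^{6/5}L^2}+\|n\|_{L^1(L^1\cap L^\infty)}\lesssim\varepsilon^2 . \tag{4.3}
$$
Since $d\cdot\partial_id=0$, the director equation gives
$$
D_tm_i=\Delta d\cdot\partial_id+\tfrac12\partial_i|D_td|^2-n_i .
$$
Writing $u\cdot\nabla m=\operatorname{div}(u\otimes m)$, we obtain
$$
\mathbb P\operatorname{div}\Sigma=\mathbb P\big(\partial_tm+\operatorname{div}(u\otimes m)+n\big). \tag{4.4}
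$$

**Step 3: the first decomposition.** Insert (4.4) in (2.5) and apply Duhamel's formula to $u+\mathbb Pm$. This gives $u=v+w_1+w_2+w_3$, where $v_0=u_0+\mathbb Pm(0)$ and
$$
w_1=-\mathcal G\big(\operatorname{div}(u\otimes u)+n\big),\qquad
w_2=\mathcal G\operatorname{div}(\Xi-u\otimes m),\qquad
w_3=-\mathbb Pm-\mathcal G\mathcal Lm .
$$
By (4.1) and (2.3),
$$
\|\mathcal G\operatorname{div}(u\otimes u)\|_{L^1L^\infty}\lesssim\sum_j2^{j/2}\|\Delta_j(u\otimes u)\|_{L^1L^2}\lesssim\|\nabla u\|_{L^2L^2}^2\le\varepsilon^2 .
$$
By (4.1) and (4.3),
$$
\|\Delta_j\mathcal Gn\|_{L^1L^\infty}\lesssim\varepsilon^2\min\{2^j,2^{-2j}\}. \tag{4.5}
$$
These two estimates bound $w_1$. Sobolev embedding and maximal regularity give
$$
\|w_2\|_{L^{6/5}L^6}\lesssim\|\Xi-u\otimes m\|_{L^{6/5}L^2}\lesssim\varepsilon^2,\qquad
\|w_3\|_{L^{6/5}L^6}\lesssim\|m\|_{L^{6/5}L^6}\lesssim\varepsilon^2 .
$$

**Step 4: the second decomposition.** Use Step 3 at low frequencies and Duhamel's formula for (2.5) at high frequencies:
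$$
\begin{aligned}
u^\sharp&=S_0w_3-(1-S_0)\mathcal G\operatorname{div}\Sigma,\\
u^\flat&=S_0(v+w_1+w_2)+(1-S_0)\big(e^{t\mathcal L}u_0+\mathcal G\operatorname{div}(\Xi-u\otimes u)\big).
\end{aligned}
$$
By (4.1),
$$
\|\Delta_j\nabla w_3\|_{L^pL^q}\lesssim2^j\|m\|_{L^pL^q},\qquad
\|\Delta_j\nabla\mathcal G\operatorname{div}\Sigma\|_{L^pL^q}\lesssim\|\Delta_j\Sigma\|_{L^pL^q}.
$$
Use the first bound for $j\le0$ and the second for $j\ge1$. Then (4.3) gives the estimate for $u^\sharp$.

Likewise,
$$
\|\Delta_j\nabla e^{t\mathcal L}f\|_{L^1L^\infty}\lesssim2^{j/2}\|\Delta_jf\|_2,\qquad
\|\Delta_j\nabla\mathcal G\operatorname{div}F\|_{L^1L^\infty}\lesssim\min\{2^{j/2},2^{-\kappa j}\}\|F\|_{L^1Z}.
$$
Together with (4.2), (4.3) and (4.5), these give the estimate for $u^\flat$. ∎

Put $W^\flat=(\nabla u^\flat,0)$ and $W^\sharp=(\nabla u^\sharp,B)$. Then $(\nabla u,B)=W^\flat+W^\sharp$, and
$$
\int_0^T[W^\flat]_\infty\,dt\lesssim\varepsilon,\qquad\|W^\sharp\|_{\mathcal Q}\lesssim\varepsilon^2 . \tag{4.6}
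$$

## 5. The energy estimate

Let $\Psi_k=P_k\Psi$. By (3.3),
$$
(\partial_t+u\cdot\nabla-\mathcal D)\Psi_k=R_k:=P_k(V\Psi)-[P_k,u\cdot\nabla]\Psi. \tag{5.1}
$$
For $k\ge4$, put $\tilde P_k=\sum_{|l-k|\le2}P_l$ and $\beta_k=\|\tilde P_k(\nabla u,B)\|_2$. For $k\le3$, put $\beta_k=0$. Define
$$
y_{k,q}=\sum_{l\ge\max(k-3,0)}2^{-\kappa(l-k)/2}\|\Psi_l\|_q .
$$

**Lemma 6.** *We can write $R_k=R_k^\circ+R_k^\flat+R_k^\sharp$ so that, uniformly for $q_1,q_2\in[2,\infty]$,*
$$
\|R_k^\circ\|_{q_0}\lesssim\beta_k\|\Psi\|_{q_2}\qquad\text{if }\tfrac1{q_0}=\tfrac12+\tfrac1{q_2},
$$
$$
\|R_k^*\|_{q_0}\lesssim[W^*]_{q_1}\,y_{k,q_2}\qquad\text{if }\tfrac1{q_0}=\tfrac1{q_1}+\tfrac1{q_2},\quad *\in\{\flat,\sharp\}.
$$

*Proof.* Expand $\Psi=\sum_{l\ge0}\Psi_l$ in $R_k$. Let $R_k^\circ$ be the contribution of $l\le k-4$. It vanishes for $k\le3$. For $k\ge4$, the Fourier supports give
$$
R_k^\circ=P_k\big(\tilde P_kV\,S_{k-4}\Psi-\tilde P_ku\cdot\nabla S_{k-4}\Psi\big),
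$$
and the first estimate follows.

The remaining terms are linear in $(u,B)$. Split them according to $(u,B)=(u^\flat,0)+(u^\sharp,B)$, and let $V^*$ be the corresponding parts of $V$.

Suppose $|l-k|\le3$. If $\mathcal K_k$ is the kernel of $P_k$, then
$$
[P_k,u^*\cdot\nabla]\Psi_l(x)=\int\mathcal K_k(x')\big(u^*(x-x')-u^*(x)\big)\cdot\nabla\Psi_l(x-x')\,dx' .
$$
Its $L^{q_0}$ norm is $\lesssim2^{l-k}\|\nabla u^*\|_{q_1}\|\Psi_l\|_{q_2}$. The term $P_k(V^*\Psi_l)$ is bounded by Hölder's inequality.

If $l\ge k+4$, the contribution is $P_k(\tilde P_lV^*\,\Psi_l-\tilde P_lu^*\cdot\nabla\Psi_l)$. Its norm is
$$
\lesssim\|\tilde P_lW^*\|_{q_1}\|\Psi_l\|_{q_2}\lesssim2^{-\kappa l/2}[W^*]_{q_1}\|\Psi_l\|_{q_2}.
$$
Summing in $l$ proves the lemma. ∎

**Proposition 7.** *Under* (B),
$$
\|(u,\Psi)\|_{L^\infty H^r}+\|\nabla u\|_{L^2H^r}\lesssim\varepsilon_0,\qquad
\|(u,\Psi)\|_{L^\infty H^s}\lesssim\varepsilon_0(2+T)^{C\varepsilon^2}.
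$$

*Proof.* **Step 1: truncated norms.** For an integer $N\ge0$, put
$$
\omega_k=2^{s\min(k,N)},\qquad\|f\|_{(N)}^2=\sum_{k\ge0}\omega_k^2\|P_kf\|_2^2 .
$$
All constants below are independent of $N$. Splitting $f$ at frequency $2^N$ shows that
$$
\|f\|_{(N)}\simeq\inf_{f=f_1+f_2}\big(\|f_1\|_{H^s}+2^{Ns}\|f_2\|_2\big).
$$
Hence (2.1), with $\tau=0$ and $\tau=s$, implies
$$
\|hf\|_{(N)}\lesssim(\|h\|_\infty+\|\nabla h\|_{H^{s-1}})\|f\|_{(N)}. \tag{5.2}
$$
For $q\in[3,\infty]$, define
$$
E=\|u\|_{(N)}^2+\|\Psi\|_{(N)}^2,\qquad X_q^2=\sum_k\omega_k^2\|\Psi_k\|_{2p}^2 .
$$
Note that $X_\infty^2\le E$. Since $\omega_k\lesssim\omega_l$ for $l\ge k-3$, Young's inequality for sequences gives
$$
\sum_k\omega_k^2\,y_{k,2p}^2\lesssim X_q^2 . \tag{5.3}
$$

**Step 2: a differential inequality.** Pair (5.1) with $\omega_k^2\Psi_k$, take real parts, and sum. The operator $u\cdot\nabla-\mathcal D$ contributes nothing. Estimate $R_k^\flat$ in $L^2$, and estimate $R_k^\circ$ and $R_k^\sharp$ in $L^{(2p)'}$. Since
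$$
\tfrac1{(2p)'}=\tfrac12+\tfrac1{2q}=\tfrac1q+\tfrac1{2p},
$$
Lemma 6 and (5.3) give
$$
\frac d{dt}\|\Psi\|_{(N)}^2\lesssim[W^\flat]_\infty E+[W^\sharp]_qX_q^2+\big(\|\nabla u\|_{(N)}+\|\nabla B\|_{H^{s-1}}\big)[\Psi]_{2q}X_q .
$$

From (2.5),
$$
\frac d{dt}\|u\|_{(N)}^2+c\|\nabla u\|_{(N)}^2\lesssim\|\nabla u\|_{(N)}\big(\|\Xi\|_{(N)}+\|u\otimes u\|_{H^s}+\|\Sigma\|_{(N)}\big).
$$
By (5.2), $\|\Xi\|_{(N)}\lesssim\varepsilon\|\nabla u\|_{(N)}$. By (2.2),
$$
\|u\otimes u\|_{H^s}\lesssim\|u\|_3\|u\|_6+\|u\|_\infty\|\nabla u\|_{H^{s-1}}\lesssim\varepsilon\|\nabla u\|_{H^r}.
$$
To bound $\Sigma$, consider $P_k(\Psi_l\otimes\overline{\Psi_{l'}})$ with $l'\le l$. It vanishes unless $l\ge k-3$. If $l\ge k+4$, it also vanishes unless $l'\ge l-2$. Therefore
$$
\|P_k(\Psi\otimes\bar\Psi)\|_2\lesssim[\Psi]_{2q}\,y_{k,2p}.
$$
Since $\Sigma_{ij}=\varrho\,e^{2\operatorname{Re}\theta}\operatorname{Re}(\Psi^i\overline{\Psi^j})$, (5.2) and (5.3) give $\|\Sigma\|_{(N)}\lesssim[\Psi]_{2q}X_q$.

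Adding the two inequalities and absorbing the factors $\|\nabla u\|_{(N)}$, we obtain
$$
E'+c\|\nabla u\|_{(N)}^2\le C[W^\flat]_\infty E+C\zeta_qX_q^2+f_0, \tag{5.4}
$$
where
$$
\zeta_q=[W^\sharp]_q+[\Psi]_{2q}^2,\qquad f_0=C\|\nabla B\|_{H^{s-1}}^2+C\varepsilon^2\|\nabla u\|_{H^r}^2 .
$$
By Lemma 4, (2.6), (3.2) and (4.6),
$$
\int_0^Tf_0\,dt\lesssim\varepsilon^4\le\varepsilon_0^2,\qquad\|\zeta_q\|_{L^p_t}\lesssim q\varepsilon^2\quad(q<\infty). \tag{5.5}
$$

**Step 3: Yudovich's argument.** Choose $q=N+3$ and $\vartheta=3/(2q)$. Then $\frac1{2p}=\frac{1-\vartheta}2+\frac\vartheta6$. Interpolation and Hölder's inequality in $k$ give
$$
X_q^2\le E^{1-\vartheta}\big(2^{Ns}[\Psi]_6\big)^{2\vartheta}\le2^{3s}E^{1-\vartheta}[\Psi]_6^{3/q}.
$$
Define
$$
\mathcal E(t)=\varepsilon_0^2+E(0)+\int_0^Tf_0\,dt'+C\int_0^t\big([W^\flat]_\infty E+\zeta_qX_q^2\big)\,dt',
$$
with $C$ as in (5.4). Then $\varepsilon_0^2\le\mathcal E(0)\lesssim\varepsilon_0^2$ and
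$$
E(t)+c\int_0^t\|\nabla u\|_{(N)}^2\,dt'\le\mathcal E(t).
$$
It follows that
$$
(\mathcal E^\vartheta)'\le C\vartheta[W^\flat]_\infty\mathcal E^\vartheta+C\vartheta\,\zeta_q[\Psi]_6^{3/q}.
$$
The factor $\vartheta$ cancels the factor $q$ in (5.5). Using $2\vartheta\le1$ and $K\varepsilon\le1$, we find
$$
\vartheta\int_0^T\zeta_q[\Psi]_6^{3/q}\,dt\le\vartheta\|\zeta_q\|_{L^p_t}\|[\Psi]_6\|_{L^3_t}^{2\vartheta}\lesssim\varepsilon^2(K\varepsilon_0)^{2\vartheta}\le\varepsilon\,\mathcal E(0)^\vartheta .
$$
Gronwall's inequality and (4.6) now give
$$
\mathcal E(T)\le e^{C\varepsilon}(1+C\varepsilon)^{1/\vartheta}\mathcal E(0)\lesssim2^{C'\varepsilon N}\varepsilon_0^2 .
$$
Keeping only the block $k=N$, we get
$$
\|P_N(u,\Psi)\|_{L^\infty L^2}+\|P_N\nabla u\|_{L^2L^2}\lesssim\varepsilon_0\,2^{-(s-C'\varepsilon)N}.
$$
If $C'\varepsilon\le(s-r)/2$, multiplying by $2^{rN}$ and summing in $N$ proves the first assertion.

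**Step 4: the top norm.** Take $q=\infty$ in (5.4). By (2.7), $\int_0^T\zeta_\infty\,dt\lesssim\varepsilon^2\log(2+T)$. Apply Gronwall's inequality and let $N\to\infty$. ∎

## 6. Strichartz estimates

### 6.1. The free flow

For $3\le b<\infty$,
$$
\|\Delta_je^{t\mathcal D}f\|_{L^a(\mathbb R;L^b)}\lesssim\sqrt b\,2^{2j/a}\|f\|_2 . \tag{6.1}
$$
We recall the proof to track the constant. Interpolating the dispersive estimate with the $L^2$ bound gives
$$
\|\Delta_0^2e^{\pm it|D|}\|_{L^{b'}\to L^b}\lesssim|t|^{-2/a}.
$$
By the Hardy–Littlewood–Sobolev inequality with the constant in [18, Theorem 4.3], convolution with $|t|^{-2/a}$ maps $L^{a'}(\mathbb R)$ to $L^a(\mathbb R)$ with norm $\lesssim(1-2/a)^{-1}=b/2$. The $TT^*$ argument and scaling give (6.1).

### 6.2. A smoothing estimate

Let $v=e^{t\mathcal L}v_0$ be as in Lemma 5. It is defined for all $t\ge0$, and $\|v_0\|_2\le1$. For an interval $I\subset[0,\infty)$, put
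$$
\nu(I)=\int_I\|\nabla v\|_2^2\,dt,\qquad\text{so that }\ \nu([0,\infty))\lesssim1 .
$$
Fix $\gamma=3/(6+4\kappa)<1/2$. For $\Lambda\ge1$, let $\Pi$ be the orthogonal projection onto the frequencies $|\xi|\le\Lambda$, and set
$$
\delta(I)=\Lambda^{1/2}\nu(I)^\gamma .
$$

**Lemma 8.** *For every interval $I\subset[0,\infty)$,*
$$
\int_I\!\int|v|\,|e^{t\mathcal D}\Pi f|^2\,dx\,dt\lesssim\delta(I)\|f\|_2^2 .
$$

*Proof.* It suffices to treat $I=[t_0,t_0+\tau]$ and $\psi=e^{\pm it|D|}f$, with $f=\Pi f$ and $\|f\|_2=1$. Let $\varphi=v(t_0)$, and choose $j_0$ with $2^{j_0}\simeq\tau^{-1/2}$. Since $\ell(\xi)\le C|\xi|^2$,
$$
\int\min\{1,\tau|\xi|^2\}\,|\hat\varphi|^2\,d\xi\lesssim\nu(I). \tag{6.2}
$$

*High frequencies of $v$.* Put $\varphi^h=(1-S_{j_0})\varphi$. By (6.2), $\|\varphi^h\|_2\lesssim\nu(I)^{1/2}$. The derivatives of $e^{-\ell(\xi)}$ of order at most four are integrable, so the kernel of $e^{\mathcal L}$ is $O(\langle x\rangle^{-4})$. By scaling and the Hardy–Littlewood maximal theorem,
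$$
\Big\|\sup_{t\ge0}|e^{t\mathcal L}\varphi^h|\Big\|_2\lesssim\nu(I)^{1/2}.
$$
Let $F_\rho(x)=\int_{|\xi|=\rho}e^{ix\cdot\xi}\hat f\,dS$. The Stein–Tomas theorem [19] states that $\|F_\rho\|_4\lesssim\rho^{1/4}\|\hat f\|_{L^2(|\xi|=\rho)}$. Plancherel's theorem in $t$ and Minkowski's inequality give
$$
\|\psi\|_{L^4_xL^2_t}^2\lesssim\int_0^\Lambda\|F_\rho\|_4^2\,d\rho\lesssim\Lambda^{1/2}.
$$
By Hölder's inequality, the contribution of $\varphi^h$ is $\lesssim\Lambda^{1/2}\nu(I)^{1/2}\lesssim\delta(I)$.

*Low frequencies of $v$.* Choose an integrable function $\Phi\gtrsim\langle x\rangle^{-4}$ with compact Fourier support. One can take the convolution of $\langle x\rangle^{-4}$ with a nonzero, nonnegative, band-limited Schwartz function. For $j\le j_0$ and all $t\ge0$,
$$
|e^{t\mathcal L}\Delta_j\varphi|\lesssim h_j:=\big(2^{3j}\Phi(2^j\cdot)\big)*|\Delta_j\varphi| .
$$
Here $\|h_j\|_2\lesssim\|\Delta_j\varphi\|_2$, and $\hat h_j$ is supported in $|\xi|\lesssim2^j$.

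Choose a Schwartz function $\chi\ge\mathbf 1_{[0,1]}$ with compact Fourier support. The integral
$$
\iint\chi\big((t-t_0)/\tau\big)\,h_j|\psi|^2\,dx\,dt
$$
is a quadratic form in $\hat f$. Its kernel is bounded by
$$
C\tau\,|\hat h_j(\xi-\eta)|\,\mathbf 1_{\{||\xi|-|\eta||\le C/\tau\}} .
$$
A sphere meets a ball of radius $C2^j$ in area $O(2^{2j})$. So for fixed $\xi$, the kernel is supported in a set of measure $O(2^{2j}/\tau)$, and the same holds for fixed $\eta$. By the Cauchy–Schwarz inequality and Schur's test, the integral is
$$
\lesssim2^j\tau^{1/2}\|\Delta_j\varphi\|_2\lesssim\min\{\nu(I)^{1/2},2^{j-j_0}\}\le\nu(I)^\gamma\,2^{(1-2\gamma)(j-j_0)} .
$$
The middle inequality uses (6.2) and $\|\varphi\|_2\le1$. Summing over $j\le j_0$ completes the proof. ∎

### 6.3. The flow with drift $v$

On $\Pi L^2$, the operator $\mathcal D-\Pi\,v\cdot\nabla$ is bounded, continuous in time, and skew-adjoint. Let $U(t,t')$ be its unitary propagator.

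**Lemma 9.** *There is $c_0>0$ with the following property. If $I$ has left endpoint $t_0$ and $\Lambda\delta(I)\le c_0$, then for $f\in\Pi L^2$ and $3\le b<\infty$,*
$$
\|\Delta_jU(t,t_0)f\|_{L^a(I;L^b)}\lesssim\sqrt b\,2^{2j/a}\|f\|_2 . \tag{6.3}
$$
*If $I$ is unbounded, then $e^{-t\mathcal D}U(t,t_0)f$ converges in $L^2$ as $t\to\infty$.*

*Proof.* If $v_0=0$, this is (6.1). Assume $v_0\neq0$, so that $\nu$ has a positive density. First let $I$ be bounded. For $I'\subset I$, Lemma 8 and duality give
$$
\Big\|\int_{I'}e^{-t'\mathcal D}\Pi\big(|v|^{1/2}G\big)\,dt'\Big\|_2\lesssim\delta(I')^{1/2}\|G\|_{L^2(I';L^2)} . \tag{6.4}
$$
Put $\mathcal TG(t)=\int_{t_0}^te^{(t-t')\mathcal D}\Pi(|v|^{1/2}G)\,dt'$. We claim that, with all norms taken over $I$,
$$
\big\||v|^{1/2}\nabla\mathcal TG\big\|_{L^2L^2}\lesssim\Lambda\delta(I)\|G\|_{L^2L^2},\qquad
\|\Delta_j\mathcal TG\|_{L^aL^b}\lesssim\sqrt b\,2^{2j/a}\delta(I)^{1/2}\|G\|_{L^2L^2}. \tag{6.5}
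$$

To see this, bisect $I$ repeatedly into intervals of equal $\nu$-measure. An interval $I'$ of generation $i$ has $\delta(I')=2^{-i\gamma}\delta(I)$. Up to a null set, the region $\{t'<t\}$ is the disjoint union of the rectangles $I'\times I''$, where $I'$ and $I''$ are the left and right halves of a common parent.

On each rectangle, use (6.4) on $I'$. On $I''$, use Lemma 8 for the first estimate and (6.1) for the second. Within one generation, the intervals $I'$ are disjoint, and so are the intervals $I''$. Since $a\ge2$, generation $i$ satisfies the two bounds in (6.5) with additional factors $2^{-i\gamma}$ and $2^{-i\gamma/2}$. Summing in $i$ proves the claim.

Now let $\psi=U(t,t_0)f$ and $G=|v|^{-1/2}v\cdot\nabla\psi$, with $G=0$ where $v=0$. Then $G\in L^2(I;L^2)$ by Bernstein's inequality, and
$$
\psi=e^{(t-t_0)\mathcal D}f-\mathcal TG .
$$
Lemma 8 and (6.5) give
$$
\|G\|_{L^2L^2}\le\big\||v|^{1/2}\nabla\psi\big\|_{L^2L^2}\lesssim\Lambda\delta(I)^{1/2}\|f\|_2+\Lambda\delta(I)\|G\|_{L^2L^2}.
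$$
For small $c_0$, we deduce $\|G\|_{L^2L^2}\lesssim\Lambda\delta(I)^{1/2}\|f\|_2$. Then (6.1) and the second bound in (6.5) give (6.3).

These bounds extend to unbounded $I$ by monotone convergence. In that case $G\in L^2(I;L^2)$, and (6.4) shows that $e^{-t\mathcal D}\psi(t)$ is Cauchy as $t\to\infty$. ∎

### 6.4. Application to the solution

**Proposition 10.** *Under* (B), *$\|\Psi\|_{\mathcal S}\lesssim\varepsilon_0$.*

*Proof.* Fix $k\ge0$ and take $\Lambda=2^{k+1}$, so that $\Pi\Psi_k=\Psi_k$. By (5.1),
$$
(\partial_t-\mathcal D+\Pi\,v\cdot\nabla)\Psi_k=\Pi(F_1+F_2),
$$
where
$$
F_1=R_k^\flat-w_1\cdot\nabla\Psi_k,\qquad F_2=R_k^\circ+R_k^\sharp-(w_2+w_3)\cdot\nabla\Psi_k .
$$
We have $y_{k,2}\lesssim\varepsilon2^{-rk}$, $\|\beta_k\|_{L^2_t}\lesssim\varepsilon2^{-rk}$ and $\|\Psi\|_{L^3L^6}\lesssim\varepsilon$. Apply Lemma 6 with $(q_1,q_2)=(\infty,2)$ for $R_k^\flat$, with $(q_1,q_2)=(6,2)$ for $R_k^\sharp$, and with $q_2=6$ for $R_k^\circ$. Together with Lemma 5 and (4.6), this gives
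$$
\|F_1\|_{L^1L^2}+\|F_2\|_{L^{6/5}L^{3/2}}\lesssim\varepsilon^22^{(1-r)k}. \tag{6.6}
$$

Partition $[0,\infty)$ into
$$
J\lesssim\Lambda^{3/(2\gamma)}=\Lambda^{3+2\kappa}
$$
intervals $I$ with $\Lambda\delta(I)=\Lambda^{3/2}\nu(I)^\gamma\le c_0$. On each of them, summing (6.3) over $j\le k+2$ with $b=3$ gives $\|U(t,t_0)f\|_{L^6(I;L^3)}\lesssim\Lambda^{1/3}\|f\|_2$. By duality,
$$
\Big\|\int_IU(t_0,t')\Pi F\,dt'\Big\|_2\lesssim\Lambda^{1/3}\|F\|_{L^{6/5}(I;L^{3/2})}. \tag{6.7}
$$

The Christ–Kiselev lemma [20] states that an integral operator bounded from $L^{p_1}_t$ to $L^{p_2}_t$, with $p_1<p_2$ and values in Banach spaces, stays bounded when its kernel is restricted to $t'<t$. The norm increases by a factor depending only on a lower bound for $1/p_1-1/p_2$. Here $5/6-1/a\ge1/3$, so this factor is uniform.

Apply Duhamel's formula on each $I\cap[0,T]$. Use (6.3) and Minkowski's inequality for the initial value and for $F_1$. Use (6.3), (6.7) and the Christ–Kiselev lemma for $F_2$. Then take the $\ell^a$ norm over the intervals. Since $a\ge6/5$, the source terms sum without loss:
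$$
\|\Delta_j\Psi_k\|_{L^aL^b}\lesssim\sqrt b\,2^{2j/a}\Big(J^{1/a}\|\Psi_k\|_{L^\infty L^2}+\|F_1\|_{L^1L^2}+\Lambda^{1/3}\|F_2\|_{L^{6/5}L^{3/2}}\Big).
$$
By Proposition 7, (6.6) and $\varepsilon^2\le\varepsilon_0$,
$$
\|\Delta_j\Psi_k\|_{L^aL^b}\lesssim\sqrt b\,\varepsilon_0\,2^{2j/a}\,2^{-rk}\big(2^{(3+2\kappa)k/a}+2^{4k/3}\big).
$$

Only indices with $|k-\max(j,0)|\le1$ contribute to $\Delta_j\Psi$. Let $b\ge6$. For $j\le0$, the required bound follows from $2/a\ge2/3$. For $j>0$, it follows from
$$
\frac{5+2\kappa}a-r\le-2\kappa-\frac3b,\qquad\frac2a+\frac43-r\le-2\kappa-\frac3b .
$$
Both inequalities hold because $1/a=1/2-1/b$, $b\ge6$ and $r\ge5/2+3\kappa$. ∎

## 7. Proof of Theorem 1

**Global existence.** Take the maximal $H^s$ solution given by Lemma 2. For an interval $I$ of length at most one, Bernstein's inequality gives
$$
\|Y\|_{\mathcal S(I)}\lesssim|I|^{1/3}\|Y\|_{L^\infty(I;H^2)} .
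$$
Hence $\mathcal N(T)$ is finite and continuous in $T$, and $\mathcal N(0)\lesssim\varepsilon_0$.

By Propositions 7 and 10 and (3.2), assumption (B) implies $\mathcal N(T)\le C_0\varepsilon_0$, with $C_0$ independent of $K$ and $T$. Enlarge $C_0$ so that $C_0\ge1$ and $\mathcal N(0)\le C_0\varepsilon_0$. Choose $K=2C_0$, and then choose $\varepsilon_*$ small enough for all the smallness conditions above. By continuity, $\mathcal N(T)\le C_0\varepsilon_0$ throughout the lifespan.

Since $r>5/2$, this bounds $\|(u,Y)\|_{W^{1,\infty}}$, and it keeps $\|z\|_\infty\le\eta_0/2$. By Lemma 2 the solution is global and unique.

Part (a) follows from Proposition 7 and (3.2). Part (b) follows from (2.6) when $b\ge6$, and by interpolation with $L^\infty L^2$ otherwise. Part (d) follows from Lemma 2 with $\tau=s_1$.

**Decay of the velocity.** All the bounds above that are uniform in $T$ now hold on $[0,\infty)$. In particular, $F=\Xi-u\otimes u-\Sigma$ belongs to $L^2(0,\infty;L^2)$. The energy estimate for (2.5) gives
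$$
\|u(t)-e^{(t-t_1)\mathcal L}u(t_1)\|_2\lesssim\|F\|_{L^2(t_1,\infty;L^2)}\qquad(t\ge t_1).
$$
Letting $t\to\infty$ and then $t_1\to\infty$ shows that $\|u(t)\|_2\to0$.

**Scattering.** Fix $k$, and let $[t_0,\infty)$ be the last interval of the partition in Proposition 10. By (6.6) and (6.7), $U(t_0,t)\Psi_k(t)$ converges in $L^2$. By unitarity and the last assertion of Lemma 9, so does $e^{-t\mathcal D}\Psi_k(t)$. The uniform $H^r$ bound then gives $\Psi_+\in H^r$ such that
$$
\|\Psi(t)-e^{t\mathcal D}\Psi_+\|_{H^2}\to0 .
$$

The dispersive estimate and a density argument show that $\|e^{t\mathcal D}\Psi_+\|_\infty\to0$. Hence $\|Y(t)\|_\infty\to0$, and
$$
\|z\|_\infty\lesssim\|z\|_6^{2/3}\|\nabla z\|_\infty^{1/3}\to0 .
$$
Thus $\|d-e_3\|_\infty\to0$, and $\|\theta\|_\infty\to0$ by (3.1). Since $\|u\cdot\nabla z\|_2\to0$, we obtain
$$
\|(\partial_tz,\nabla z)(t)-e^{t\mathcal D}\Psi_+\|_2\to0 .
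$$

The orthogonal projection $\Psi\mapsto(0,\mathbb P\vec\Psi)$ commutes with $\mathcal D$ and annihilates $(\partial_tz,\nabla z)$. It therefore annihilates $\Psi_+$. It follows that $e^{t\mathcal D}\Psi_+=(\partial_tz_+,\nabla z_+)$ for a finite energy solution $z_+$ of the free wave equation.

Put $\phi_+=(2\operatorname{Re}z_+,2\operatorname{Im}z_+,0)$. Pointwise,
$$
\big|\nabla_{t,x}d-\nabla_{t,x}(2\operatorname{Re}z,2\operatorname{Im}z,0)\big|\lesssim|z|\,|\nabla_{t,x}z| .
$$
Hence $\|\nabla_{t,x}(d-\phi_+)(t)\|_2\to0$. Undoing the rotation and the scaling proves (c). ∎
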